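\documentclass{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\swapnumbers
\newtheorem*{theoremu}{Theorem}
\newtheorem*{corollaryu}{Corollary}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Ds}{\mathbf{D}_{\blacksquare}}
\newcommand{\Dc}{\mathbf{D}_{\mathrm{c},F}}
\newcommand{\Dhol}{\mathbf{D}^b_{\mathrm{hol},F}}
\newcommand{\Dcons}{\mathbf{D}^b_{\mathrm{cons},F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fP}{\mathfrak{P}}
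\newcommand{\one}{\mathbf{1}}
\newcommand{\tube}[1]{\left]#1\right[}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\wotimes}{\mathbin{\widetilde{\otimes}}}
\newcommand{\isomto}{\overset{\cong}{\longrightarrow}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\fib}{fib}

\title{Overholonomic $\mathscr{D}^\dagger$-modules and the arithmetic de Rham stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, I compare two six functor formalisms for rigid cohomology: overholonomic arithmetic $\sD$-modules, and quasi-coherent complexes on the arithmetic de Rham stack. I show that overholonomic complexes of Frobenius type embed fully faithfully into the second theory, describe the image, and match up pullbacks, pushforwards and tensor products. I then prove that every object of the image is prim, and that Verdier duality is prim duality. Finally, I deduce a K\"unneth formula for the rigid cohomology of possibly singular varieties, in which one of the two coefficients is arbitrary.
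\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

On a smooth complex variety $X$, algebraic $\sD$-modules are the same thing as quasi-coherent sheaves on Simpson's de Rham stack \cite{Sim96}. The holonomic complexes form a small full subcategory of this large category, and their cohomological operations can be read off from the stack. Pullback on the stack is the extraordinary pullback of $\sD$-modules, and with suitable shifts the Verdier dual of a holonomic complex $M$ is characterised by
\[ \RHom(M,N)\cong \bR\Gamma_{\mathrm{dR}}(X,\DD M\otimes N). \]
This formula holds for every quasi-coherent $N$, holonomic or not \cite{DG13}.

For varieties over a perfect field $k$ of characteristic $p>0$, both halves of this picture now have $p$-adic versions. The small one is the older. Berthelot \cite{Ber02} introduced arithmetic $\sD$-modules on smooth formal schemes, Caro \cite{Car09} singled out the overholonomic ones, and the theorem of Caro--Tsuzuki \cite{CT12} leads to categories $\Dhol(X)$ of overholonomic complexes of Frobenius type which are stable under the six operations \cite{AC18}. This is the setting for the theory of weights, and for Abe's Langlands correspondence \cite{Abe18}.

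The large one is recent. Following Scholze \cite[Lecture XII]{Sch23} and Ansch\"utz--Bosco--Le Bras--Rodr\'iguez Camargo--Scholze \cite{ABLRS25}, Qin \cite{Qin26} attaches to each variety $X$ an analytic stack $X^{\mathrm{arith}/K}$ over a $p$-adic field $K$ with residue field $k$. Its coherent cohomology is the rigid cohomology of $X$. Its category $\bD(X)$ of solid quasi-coherent complexes needs no choice of lift or compactification, contains the overconvergent isocrystals, and carries six operations. Qin describes $\bD(X)$ as a category of solid modules over a ring of arithmetic differential operators on a rigid analytic space, but leaves aside the precise comparison with the overholonomic theory \cite[\S1.4]{Qin26}.

My aim is to make this comparison. Let $\Dc(X)\subset \bD(X)$ be the stable subcategory generated by the objects $i_!E$, where $i\colon Z\to X$ is a locally closed immersion and $E$ is an overconvergent isocrystal of Frobenius type on $Z$.

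\begin{theoremu}[\ref{theo: comparison}]
Let $X$ be a variety admitting an immersion into a smooth and proper formal scheme. Then there is an equivalence of triangulated categories
\[ \Psi_X\colon \Dhol(X)\isomto \Dc(X)\subset \bD(X). \]
It takes the functors $f^!$, $f_+$ and $\wotimes$ for $\sD^\dagger$-modules to the functors $f^*$, $f_!$ and $\otimes$ on the arithmetic de Rham stack.
\end{theoremu}

The other three operations on $\Dhol$ are obtained from these by Verdier duality. This, too, turns out to be intrinsic to the stack. It is the duality of \emph{prim} objects in the sense of Heyer--Mann \cite{HM24}, which I recall in \S\ref{subsec: kernels}.

\begin{theoremu}[\ref{theo: prim}]
Let $a\colon X\to \mathrm{Spec}(k)$ be any variety. Every $M\in\Dc(X)$ is prim, and its prim dual $M^\star$ lies in $\Dc(X)$. In particular,
\[ \RHom(M,N)\cong a_!(M^\star\otimes N) \]
for all $N\in \bD(X)$. When $\Psi_X$ is defined, it takes Verdier duality to $M\mapsto M^\star$.
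\end{theoremu}

Since nothing is assumed about $N$, this has consequences outside the overholonomic world. Here is one which mentions neither stacks nor $\sD$-modules.

\begin{corollaryu}[\ref{cor: kunneth}]
Let $X$ and $Y$ be varieties admitting immersions into smooth and proper formal schemes, and let $E$ and $E'$ be overconvergent isocrystals on $X$ and $Y$. If $E$ is of Frobenius type, then
\[ \bR\Gamma_{\mathrm{rig}}(X\times Y,E\boxtimes E')\cong \bR\Gamma_{\mathrm{rig}}(X,E)\otimes_K \bR\Gamma_{\mathrm{rig}}(Y,E'). \]
\end{corollaryu}

The closest earlier result is the Riemann--Hilbert correspondence of Lazda \cite{Laz23}, which identifies $\Dhol$ with a triangulated version of Le Stum's category of constructible isocrystals \cite{LS16}. I use it as an input, and with it the finiteness theorem of \cite{CT12}. Constructible isocrystals are abstract sheaves of modules over differential operators of finite order. Objects of $\bD(X)$, on the other hand, carry both a topology and an action of operators of infinite order. I will show that morphisms out of a constructible object see neither of these extra structures. Forgetting the topology is not conservative, however, and so a separate Baire category argument is needed to show that direct images of constructible objects are constructible. Verdier duality is not described on the constructible side in \cite{Laz23}, and I treat it using the $2$-category of kernels, in the manner of Lu--Zheng \cite{LZ22}.

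Two limits on these results should be pointed out. Full faithfulness (Theorem \ref{theo: ff}) needs no Frobenius hypothesis, but the results on direct images and duality use it. Also, since $\Dhol$ is given as a triangulated category, the compatibilities in Theorem \ref{theo: comparison} are natural isomorphisms of functors between triangulated categories. I make no claim about higher coherences between them. The categories $\Dc(X)$ and their operations are of course $\infty$-categorical.

The article is organised as follows. In \S\ref{sec: prelim} I set up solid modules on tubes, and state the results that I need from \cite{Qin26} and \cite{Laz23}. In \S\ref{sec: ff} I prove that passing to underlying sheaves is fully faithful on constructible objects, and in \S\ref{sec: conservative} I show how to recognise a constructible object from its underlying sheaf. These are combined in \S\ref{sec: operations} to prove the comparison theorem. Finally, \S\ref{sec: duality} deals with duality and the K\"unneth formula.

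\subsection*{Notation and conventions}

\begin{itemize}
\item $K$ is a complete discretely valued field of characteristic $0$, with ring of integers $\cV$, uniformiser $\varpi$ and perfect residue field $k$ of characteristic $p$. I fix a lift to $K$ of some power of Frobenius. An object is \emph{of Frobenius type} if it is a successive extension of objects each admitting a Frobenius structure for some power of this lift.
\item Varieties are separated and of finite type over $k$. The letters $\fP,\fP'$ always stand for smooth and proper formal $\cV$-schemes, with special fibres $P,P'$ and adic generic fibres $\fP_K,\fP'_K$. A variety is \emph{realisable} if it admits an immersion into some $\fP$. Quasi-projective varieties are realisable.
\item Derived categories are stable $\infty$-categories, and tensor products are derived. When comparing with a triangulated category I pass to the homotopy category without comment.
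\item For an algebra $A$ in solid $\mathbb{Q}_p$-modules, $\Ds(A)$ is the derived category of $A$-modules in solid $\mathbb{Q}_p$-modules. Banach spaces are viewed as solid modules. The underlying complex of $C\in\Ds(A)$ is written $C(*)$; this functor commutes with limits and colimits. Except in \S\ref{sec: duality}, $\RHom$ means a complex of abstract vector spaces.
\item The symbols $f^!,f^+,f_+,\wotimes,\DD$ are reserved for overholonomic complexes.
\end{itemize}

\section{Preliminaries}\label{sec: prelim}

\subsection{Solid modules on analytic varieties}

For affinoid open subsets $V',V''\subset V$ of $\fP_K$ one has $\cO(V')\otimes_{\cO(V)}\cO(V'')=\cO(V'\cap V'')$, and Tate's acyclicity theorem holds in $\Ds(\cO(V))$; see \cite{BK17,And21}. The categories $\Ds(\cO(V))$ therefore satisfy descent, and define a category $\Ds(\cO_W)$ for each open $W\subset\fP_K$. An object is a family $M(V)$, indexed by the affinoids $V\subset W$, with $M(V')=\cO(V')\otimes_{\cO(V)}M(V)$.

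Let $\sD$ be the sheaf of differential operators of finite order on $\fP_K$. Each $\sD(V)$ is a union of finite projective $\cO(V)$-modules, hence a solid algebra. Replacing $\cO$ by $\sD$ gives the category $\Ds(\sD_W)$.

Sending $M$ to $V\mapsto M(V)(*)$ defines functors
\[ \Phi\colon \Ds(\cO_W)\to \bD(\cO_W),\qquad \Phi\colon\Ds(\sD_W)\to\bD(\sD_W) \]
to the ordinary derived categories of sheaves of modules. Here I use that sheaves on a spectral space of finite dimension are hypercomplete \cite[Theorem 3.12]{CM21}. Thus $\bR\Gamma(V,\Phi M)=M(V)(*)$, and $\Phi$ commutes with colimits.

If $Q\subset\fP_K$ is a quasi-compact open subset, then $V\mapsto\bR\Gamma(V\cap Q,\cO)$ is an idempotent algebra $R_Q$ in $\Ds(\cO_{\fP_K})$, whose category of modules is $\Ds(\cO_Q)$. One has $R_Q\otimes R_{Q'}=R_{Q\cap Q'}$, and a Mayer--Vietoris triangle
\[ R_{Q\cup Q'}\to R_Q\oplus R_{Q'}\to R_{Q\cap Q'}\overset{+1}{\longrightarrow}. \]

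\subsection{Tubes and overconvergence}

The tube $\tube{X}\subset\fP_K$ of a locally closed subset $X\subset P$ is the set of points whose maximal generalisation specialises into $X$. So closed subsets have open tubes, and open subsets have closed tubes. I write $i$ for the inclusion of both $X$ and $\tube{X}$.

Let $Y\subset P$ be closed, and locally defined by $\varpi,f_1,\ldots,f_r$. For $|\varpi|<\eta<1$ in $\sqrt{|K^\times|}$, the quasi-compact open subsets
\[ T_\eta=\bigcap_s\{|f_s|\leq\eta\},\qquad V_\eta=\bigcup_s\{|f_s|\geq\eta\} \]
are globally defined \cite[\S1]{Ber96}. They satisfy $\bigcup_\eta T_\eta=\tube{Y}$, $T_\eta\cup V_\eta=\fP_K$, and $T_\eta\cap V_{\eta'}=\emptyset$ for $\eta<\eta'$. Set
\[ \one_{P\setminus Y}:=\colim_{\eta\to1}R_{V_\eta},\qquad \one_Y:=\fib(\cO\to\one_{P\setminus Y}). \]
If $X=Y\cap U$ with $U$ open, set $\one_X:=\one_Y\otimes\one_U$.

\begin{lemma}\label{lemma: tubes}
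Let $Q\subset\fP_K$ be a quasi-compact open subset, and $M,N\in\Ds(\cO_Q)$.
\begin{enumerate}
\item For $X\subset P$ locally closed, $\Phi(\one_X\otimes M)\cong i_!i^{-1}\Phi M$.
\item For $Y\subset P$ closed, restriction to $Q\cap\tube{Y}$ induces an isomorphism
\[ \RHom(\one_Y\otimes M,N)\isomto\RHom(M|_{Q\cap\tube{Y}},N|_{Q\cap\tube{Y}}). \]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), each $V_\eta$ is a neighbourhood of $\tube{P\setminus Y}$, so $\Phi M\to\Phi(\one_{P\setminus Y}\otimes M)$ is an isomorphism on stalks at points of this tube. The target vanishes on every $T_\eta$. This proves the claim for open subsets, and the closed and locally closed cases follow.

For (2), let $N_\eta=\fib(N\to R_{T_\eta}\otimes N)$. Since $\one_Y$ restricts to $\cO$ on $T_\eta$, the fibre of the map in question is $\RHom(\one_Y\otimes M,\lim_\eta N_\eta)$. Now $\one_Y$ is the colimit of the objects $C_\lambda=\fib(\cO\to R_{V_\lambda})$, and $C_\lambda\otimes R_{V_\lambda}=0$. By Mayer--Vietoris, $N_\eta$ is an $R_{V_\eta}$-module, and hence an $R_{V_\lambda}$-module as soon as $\eta\geq\lambda$. So $\RHom(C_\lambda\otimes M,\lim_\eta N_\eta)=0$ for each $\lambda$, and I conclude by passing to the limit over $\lambda$.
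\end{proof}

\begin{definition}\label{defn: elementary}
An object $M\in\Ds(\cO_{\fP_K})$ is \emph{elementary} if there exist a closed subset $Y$ and an open subset $U$ of $P$, with intersection $X$, an open neighbourhood $W$ of $\tube{X}$ in $\tube{Y}$, and a vector bundle $\sE$ on $W$, such that
\[ M\cong\one_X\otimes M,\qquad M|_W\cong\one_U\otimes\sE. \]
\end{definition}

This class is stable under tensoring with vector bundles on $\fP_K$, and with $\one_{U'}$ for $U'\subset P$ open.

\subsection{The arithmetic de Rham stack}\label{subsec: stack}

Write $\bD(X)$ for the category of quasi-coherent complexes on $X^{\mathrm{arith}/K}$, and $\one$ for its unit. Thus $\bD(\mathrm{Spec}(k))=\Ds(K)$. I will not need the definition of the stack, only the following properties, for which see \cite[Theorems 1.3.3 and 1.3.6, Remark 1.3.4]{Qin26} and the results referred to there.

\begin{theorem}[Qin]\label{theo: qin}
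\begin{enumerate}
\item The assignment $X\mapsto\bD(X)$ is a six functor formalism on varieties. \'Etale morphisms are cohomologically proper, and proper morphisms are cohomologically \'etale. If $f$ is smooth of relative dimension $d$, then $f_!\cong f_*[2d]$.
\item If $i$ and $j$ are complementary closed and open immersions, then $i_!$ and $j_!=j_*$ are fully faithful, and there is an exact triangle $i_!i^*\to\mathrm{id}\to j_*j^*$.
\item Overconvergent isocrystals on $X$ form a full subcategory of $\bD(X)$, compatibly with pullback and tensor product.
\item $\bD(P)$ is the category of solid $\sD^\dagger$-modules on $\fP_K$. In these terms, $\otimes$ and pullback along morphisms of formal schemes are the usual operations on modules, $i_!i^*=\one_X\otimes-$ for $i\colon X\to P$ locally closed, and an isocrystal on $X$ corresponds to its realisation on $\tube{X}$.
\end{enumerate}
\end{theorem}

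Let me spell out the local meaning of (4). Call an affine open subset $U\subset P$ \emph{small} if the corresponding formal scheme has \'etale co-ordinates. Its tube has a cofinal system of affinoid neighbourhoods \cite[\S5]{Lut90}, so $A=\Gamma(\tube{U},\cO)$ is a dagger algebra, and the co-ordinates may be chosen in $A$.\footnote{For quasi-projective varieties it is enough to consider products of projective spaces, their standard affine charts, and the intersections of these.} Let $\partial=(\partial_1,\ldots,\partial_d)$ be the dual derivations, and
\[ B=\Big\{\sum_n b_n\frac{\partial^n}{n!}\;\Big|\; b_n\in K,\ |b_n|\leq c\,\eta^{|n|}\text{ for some }c>0,\ \eta<1\Big\}. \]
The rings of differential operators and of arithmetic differential operators on $\tube{U}$ are
\[ D_U=K[\partial]\otimes_KA\subset D^\dagger_U=B\otimes_KA, \]
the tensor products being solid, and $\bD(U)=\Ds(D^\dagger_U)$. By transposition, it makes no difference that I have put the derivations on the left.

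Restriction of scalars gives a functor
\[ \mathrm{For}\colon\bD(P)\to\Ds(\sD_{\fP_K}), \]
and I will also write $\Phi$ for $\Phi\circ\mathrm{For}$. An isocrystal $E$ on $X\subset P$ is realised by a vector bundle with connection on a neighbourhood of $\tube{X}$. So the $\cO$-module underlying $i_!E\in\bD(P)$ is elementary, and by Lemma \ref{lemma: tubes} the sheaf $\Phi(i_!E)$ is the extension by zero of this realisation.

\subsection{Overholonomic complexes and constructible isocrystals}\label{subsec: hol}

Let $\bD^b_{\mathrm{cons}}(\fP)\subset\bD(\sD_{\fP_K})$ be the triangulated subcategory generated by the extensions by zero of realisations of isocrystals on locally closed subschemes of $P$. Let $\Dcons(\fP)$ be generated by those of Frobenius type. By d\'evissage, these are the categories so denoted in \cite[\S3]{Laz23}.

\begin{theorem}[{Lazda, \cite[\S\S8--9]{Laz23}}]\label{theo: lazda}
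There is an exact equivalence
\[ \mathrm{sp}^!\colon\Dhol(\fP)\isomto\Dcons(\fP). \]
It takes $\bR\underline{\Gamma}^\dagger_X$ to $i_!i^{-1}$, and $\wotimes$ to $\otimes_{\cO}$. If $u\colon\fP'\to\fP$ is smooth of relative dimension $d$, it takes $u^!$ to $u^*$ and $u_+$ to $\bR u_{\mathrm{dR}*}[2d]$. In particular, $\bR u_{\mathrm{dR}*}$ preserves $\Dcons$.
\end{theorem}

For $X\subset P$, the category $\Dhol(X)$ consists of those $M\in\Dhol(\fP)$ with $M\cong\bR\underline{\Gamma}^\dagger_XM$. A morphism $f\colon X'\to X$ of realisable varieties extends, via its graph, to a projection $u\colon\fP'\times\fP\to\fP$. Then $f^!=\bR\underline{\Gamma}^\dagger_{X'}u^!$ and $f_+=u_+$.

Verdier duality $\DD$ is an anti-involution of $\Dhol(X)$. Put $f^+=\DD f^!\DD$, and write $M\boxtimes N=\mathrm{pr}_1^!M\wotimes\mathrm{pr}_2^!N$. I will use the following facts from \cite[\S1 and Appendix]{AC18} and \cite[\S1.1]{Abe18}; for the last see also \cite[\S4.3]{Laz23}.
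\begin{enumerate}
\item[(H1)] The functor $f^+$ is left adjoint to $f_+$.
\item[(H2)] The functor $M\wotimes-$ has left adjoint $N\mapsto\DD(M\wotimes\DD N)$.
\item[(H3)] There is an isomorphism $\DD(M\boxtimes N)\cong\DD M\boxtimes\DD N$.
\item[(H4)] If $i_x^!M=0$ for all closed points $x$, then $M=0$. Dually, the same is true for $i_x^+$.
\end{enumerate}

\section{Constructible objects and their underlying sheaves}\label{sec: ff}

\begin{definition}
For a variety $X$, let $\bD_{\mathrm{c}}(X)\subset\bD(X)$ be the smallest full stable subcategory containing $i_!E$ for all locally closed immersions $i\colon Z\to X$ and all overconvergent isocrystals $E$ on $Z$. Define $\Dc(X)$ in the same way, using only those $E$ of Frobenius type.
\end{definition}

By base change and the projection formula, these categories are stable under $f^*$ and $\otimes$. They are also stable under $i_!$ for immersions $i$. In this section I show that $\Phi$ is fully faithful on $\bD_{\mathrm{c}}(P)$, dealing in turn with the two structures that it forgets.

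\subsection{Forgetting the topology}

\begin{proposition}\label{prop: O ff}
Let $M,N\in\Ds(\cO_{\fP_K})$, with $M$ elementary. Then
\[ \RHom(M,N)\isomto\RHom_{\cO}(\Phi M,\Phi N). \]
\end{proposition}

\begin{proof}
For $W$ open, call $M\in\Ds(\cO_W)$ \emph{transparent} if this map is an isomorphism on every affinoid $V\subset W$, for every $N\in\Ds(\cO_V)$. Both sides are sheaves in $V$. Hence transparency is local on $W$, and implies the same statement on all open subsets of $W$. Vector bundles are transparent, and transparency passes to cones.

Suppose that $Y\subset P$ is closed, and that $M$ is transparent on $W\cap\tube{Y}$. Then $\one_Y\otimes M$ is transparent on $W$. Indeed, by Lemma \ref{lemma: tubes}, and the adjunction between $i_!$ and $i^{-1}$ for the open subset $\tube{Y}$, the map for $\one_Y\otimes M$ on $V$ is identified with the map for $M$ on $V\cap\tube{Y}$.

Now let $M$ be as in Definition \ref{defn: elementary}, and set $Z=P\setminus U$. Since $M\cong\one_Y\otimes M$, it is enough to check transparency on $\tube{Y}$, which is covered by $W$ and $\tube{Y\cap Z}$. On the second of these $M$ is zero. On the first it is the cone of $\one_Z\otimes\sE\to\sE$, and both of these terms are transparent.
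\end{proof}

\begin{corollary}\label{cor: D ff}
Let $M,N\in\Ds(\sD_{\fP_K})$, and suppose that the $\cO$-module underlying $M$ is elementary. Then
\[ \RHom(M,N)\isomto\RHom_{\sD}(\Phi M,\Phi N). \]
\end{corollary}

\begin{proof}
Tensoring the Spencer resolution of $\cO$ with $M$ gives $M$ a finite filtration with graded pieces $\sD\otimes_{\cO}(\wedge^r\mathscr{T}\otimes M)[r]$, where $\mathscr{T}$ is the tangent bundle. Locally $\sD$ is a direct sum of copies of $\cO$, so $\Phi$ commutes with $\sD\otimes_{\cO}-$. By adjunction, the claim for each graded piece is Proposition \ref{prop: O ff} for the elementary object $\wedge^r\mathscr{T}\otimes M$.
\end{proof}

\subsection{Forgetting operators of infinite order}

The next result rests on the same idempotence argument as the comparison between the analytic and algebraic de Rham stacks \cite{RC24}.

\begin{proposition}\label{prop: For}
The functor $\mathrm{For}\colon\bD(P)\to\Ds(\sD_{\fP_K})$ is fully faithful.
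\end{proposition}

\begin{proof}
Choose a finite cover of $P$ by small open subsets. Their intersections are again small, and every $N\in\bD(P)$ is a finite limit of the objects $\one_U\otimes N$, for $U$ running through these intersections. So it suffices to show that restriction of scalars $\Ds(D_U^\dagger)\to\Ds(D_U)$ is fully faithful, that is, that $D^\dagger_U\otimes_{D_U}M\to M$ is an isomorphism for all $M\in\Ds(D^\dagger_U)$.

The algebra $B$ consists of the overconvergent functions on the closed polydisc $|\partial_s|\leq|p|^{1/(p-1)}$. The Koszul complex on the elements $\partial_s\otimes1-1\otimes\partial_s$ of $B\otimes_KB$ resolves $B$, the homotopy being given by continuous division of power series. In other words, $B\otimes_{K[\partial]}B=B$. As a right $D_U$-module, $D_U^\dagger=B\otimes_{K[\partial]}D_U$. Since $M$ is a $B$-module, it follows that
\[ D^\dagger_U\otimes_{D_U}M=B\otimes_{K[\partial]}M=M. \qedhere \]
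\end{proof}

\begin{theorem}\label{theo: ff}
For all $M\in\bD_{\mathrm{c}}(P)$ and $N\in\bD(P)$,
\[ \RHom(M,N)\isomto\RHom_{\sD}(\Phi M,\Phi N). \]
Hence $\Phi$ induces equivalences $\bD_{\mathrm{c}}(P)\isomto\bD^b_{\mathrm{cons}}(\fP)$ and $\Dc(P)\isomto\Dcons(\fP)$.
\end{theorem}

\begin{proof}
I may assume that $M=i_!E$, and then the first claim follows from Proposition \ref{prop: For} and Corollary \ref{cor: D ff}. For the second, $\Phi$ is exact and fully faithful on the categories in question, and matches up their generators.
\end{proof}

\section{Recognising constructible objects}\label{sec: conservative}

A solid vector space can be non-zero and have no non-zero elements. For example, choose an algebraic basis $I$ of an infinite dimensional Banach space $H$, and take the cokernel of $\bigoplus_IK\to H$. Some countability is therefore needed before one can argue from $\Phi N$ back to $N$.

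\subsection{Basic nuclear complexes}

A morphism $L\to L'$ in $\Ds(K)$ is \emph{trace class} if it comes from an element of $(L^\vee\otimes L')(*)$, where $L^\vee$ is the internal dual. An object is \emph{basic nuclear} if it is a sequential colimit of compact objects along trace class maps. Basic nuclear objects are stable under shifts, cones and countable colimits \cite[Lecture VIII]{CS22}.

The standard example is the ring of overconvergent functions on a closed polydisc. A finite module over a dagger algebra has a finite resolution by finite projective modules over such a ring. This comes from a resolution on a slightly larger polydisc, and so is exact as a complex of solid modules. Finite modules over dagger algebras are therefore basic nuclear.

The following is a version of Grothendieck's factorisation theorem for inductive limits of Banach spaces.

\begin{lemma}\label{lemma: baire}
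If $C\in\Ds(K)$ is basic nuclear and $C(*)=0$, then $C=0$.
\end{lemma}

\begin{proof}
For $S$ profinite, let $\cV[S]$ and $K[S]=\cV[S][1/p]$ be the free solid modules on $S$. Solid tensor products of connective $p$-complete objects are $p$-complete \cite[Proposition 2.12.10]{Man22}, so $\cV[S]$ is $p$-complete. Let $K[S]^b$ be the vector space $K[S](*)$, viewed as a Banach space with unit ball $\cV[S](*)$. There is a map $K[S]^b\to K[S]$ which is the identity on elements. Both are functorial in the module $K[S]$, because any map $K[S]\to K[S']$ sends $\cV[S]$ into some $p^{-m}\cV[S']$.

Thus a finite complex $L$ of such free modules gives a finite complex $L^b$ of Banach spaces, with a map $L^b\to L$. For any two such complexes,
\[ (L^\vee\otimes L'^b)(*)\isomto(L^\vee\otimes L')(*). \]
Indeed, it is enough to treat $L=K[S]$ and $L'=K[S']$. Then $L^\vee$ is the Banach space of continuous functions on $S$, which has an orthonormal basis $I$. Both sides are obtained from $\bigoplus_I\cV[S'](*)$ by $p$-adically completing and inverting $p$. It follows that every trace class map $L\to L'$ factors through $L'^b$.

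Write $C=\colim_nL_n$ with trace class transition maps. After adding direct summands on which the transition maps vanish, I can take the $L_n$ to be finite complexes of free modules, and the transition maps to be maps of complexes. Each $L_n\to L_{n+1}$ factors through $L_{n+1}^b$, so it suffices to show that $\colim_nL_n^b=0$. This colimit has underlying complex $C(*)=0$.

Fix $n$ and $r$, and let $H$ be the Banach space of $r$-cocycles in $L_n^b$. For $m\geq n$, let $H_m$ be the Banach space of pairs $(h,y)\in H\times(L^b_m)^{r-1}$ such that $h$ maps to $dy$. The images of the projections $H_m\to H$ cover $H$. By Baire's theorem one of them is not meagre, and by the open mapping theorem that projection is surjective. A surjection of $K$-Banach spaces has a continuous section, so the map of solid modules $\mathrm{H}^r(L_n^b)\to\mathrm{H}^r(L_m^b)$ is zero.
\end{proof}

\subsection{The recognition principle}

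\begin{definition}
An object $M\in\Ds(\cO_{\fP_K})$ is \emph{of nuclear type} if the solid complex $\bR\Gamma(\fP_K,\one_U\otimes M)$ is basic nuclear for every open $U\subset P$. An object of $\bD(P)$ is of nuclear type if its underlying $\cO$-module is.
\end{definition}

\begin{lemma}\label{lemma: nuclear}
Elementary objects are of nuclear type. In particular, so are all objects of $\bD_{\mathrm{c}}(P)$.
\end{lemma}

\begin{proof}
Since elementary objects are stable under $\one_U\otimes-$, I only need to show that $\bR\Gamma(\fP_K,M)$ is basic nuclear when $M$ is elementary.

For $Q\subset\fP_K$ quasi-compact and open, let $R_Q^\dagger$ be the colimit of $R_{Q'}$ over the quasi-compact open neighbourhoods $Q'$ of the closure $\overline{Q}$. These closures are preimages of closed subsets of the compact Hausdorff Berkovich space of $\fP_K$. Hence $R^\dagger_Q\otimes R^\dagger_{Q'}=R^\dagger_{Q\cap Q'}$, and the Mayer--Vietoris triangle persists.

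Use the notation of Definition \ref{defn: elementary}, and let $T_\eta,V_\eta$ be the subsets attached to $Y$. Then
\[ \one_U=R^\dagger_{\mathrm{sp}^{-1}(U)},\qquad \one_Y=\colim_\eta\fib(\cO\to R^\dagger_{V_\eta})=\colim_\eta\fib(R^\dagger_{T_\eta}\to R^\dagger_{T_\eta\cap V_\eta}). \]
So $M\cong\one_Y\otimes\one_U\otimes M$ is a sequential colimit of fibres of maps between objects $R_Q^\dagger\otimes M$, where $Q\subset T_\eta\cap\mathrm{sp}^{-1}(U)$. For such $Q$ one has $\overline{Q}\subset\tube{X}\subset W$, and $R_Q^\dagger\otimes M=R_Q^\dagger\otimes\sE$.

Since $\fP_K$ is proper, it has a natural structure of dagger space \cite{GK00}, and $Q$ has a finite cover by dagger affinoids. The global sections of $R^\dagger_Q\otimes\sE$ are computed by the associated finite \v{C}ech complex, whose terms are finite sums of finite modules over dagger algebras. They are therefore basic nuclear. Finally, $\bR\Gamma(\fP_K,-)$ commutes with colimits.
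\end{proof}

\begin{proposition}\label{prop: recognition}
Let $N\in\bD(P)$ be of nuclear type. If $\Phi N\in\Dcons(\fP)$, then $N\in\Dc(P)$.
\end{proposition}

\begin{proof}
By Theorem \ref{theo: ff}, there exist $M\in\Dc(P)$ and an isomorphism $\Phi M\to\Phi N$, and this isomorphism comes from a map $M\to N$. Its cone $C$ satisfies $\Phi C=0$, and is of nuclear type by Lemma \ref{lemma: nuclear}. For $U\subset P$ small, the $D_U^\dagger$-module corresponding to $C|_U$ is $\bR\Gamma(\fP_K,\one_U\otimes C)$. It is basic nuclear, and by Lemma \ref{lemma: tubes} its underlying complex is $\bR\Gamma(\tube{U},\Phi C)=0$. It thus vanishes by Lemma \ref{lemma: baire}. Hence $C=0$.
\end{proof}

\section{Comparison of cohomological operations}\label{sec: operations}

\subsection{The case of formal schemes}

Let $u\colon\fP'\times\fP\to\fP$ be a projection, of relative dimension $d$.

\begin{lemma}\label{lemma: pullback}
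For $M,N\in\bD_{\mathrm{c}}(P)$, the natural maps $u^*\Phi M\to\Phi u^*M$ and $\Phi M\otimes_{\cO}\Phi N\to\Phi(M\otimes N)$ are isomorphisms.
\end{lemma}

\begin{proof}
I may assume that $M=i_!E$ and $N=i'_!E'$, for isocrystals $E$ on $Z$ and $E'$ on $Z'$. By base change, both sides of the first map are the extension by zero of $u^*E$ from $\tube{u^{-1}(Z)}$, and on this tube the map is the identity. Likewise, both sides of the second are the extension by zero of $E\otimes E'$ from $\tube{Z\cap Z'}$.
\end{proof}

\begin{proposition}\label{prop: pushforward}
There is a natural isomorphism $\Phi u_!\cong\bR u_{\mathrm{dR}*}\Phi[2d]$, and $u_!$ maps $\Dc(P'\times P)$ into $\Dc(P)$.
\end{proposition}

\begin{proof}
Since $u_!\cong u_*[2d]$, I can work with $u_*$. Let $M\in\bD(P'\times P)$. On solid $\sD$-modules, the Spencer resolution shows that the right adjoint of $u^*$ is the relative de Rham pushforward. Set
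\[ L=\bR u_*(\Omega^\bullet_{\fP'_K}\otimes\mathrm{For}(M))\in\Ds(\sD_{\fP_K}). \]
I claim that $L$ lies in the essential image of $\mathrm{For}$. This image is stable under finite limits by Proposition \ref{prop: For}, so it suffices to consider $\one_U\otimes L$ for $U\subset P$ small. Using a finite cover of $P'$ by small open subsets, this $D_U$-module is a finite extension of shifts of the modules corresponding to $M|_{U'\times U}$, for $U'\subset P'$ small. These are $D^\dagger_U$-modules, which proves the claim.

Proposition \ref{prop: For} and adjunction now give $\mathrm{For}(u_*M)\cong L$. The sections of $L$ over an affinoid are computed by a finite \v{C}ech--de Rham complex, and therefore $\Phi u_*M\cong\bR u_{\mathrm{dR}*}\Phi M$.

Suppose that $M\in\Dc(P'\times P)$. Then $\Phi u_*M\in\Dcons(\fP)$ by Theorem \ref{theo: lazda}. For any open $U\subset P$, the solid complex $\bR\Gamma(\fP_K,\one_U\otimes L)$ is a finite extension of shifts of
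\[ \bR\Gamma(\fP'_K\times\fP_K,\one_{P'\times U}\otimes\Omega^r_{\fP'_K}\otimes M), \]
and these are basic nuclear by Lemma \ref{lemma: nuclear}. So $u_*M$ is of nuclear type, and Proposition \ref{prop: recognition} applies.
\end{proof}

\subsection{The case of varieties}

\begin{theorem}\label{theo: comparison}
For each realisable variety $X$ there is an exact equivalence
\[ \Psi_X\colon\Dhol(X)\isomto\Dc(X), \]
independent of the immersion $X\hookrightarrow\fP$ up to natural isomorphism. For any morphism $f\colon X'\to X$ of realisable varieties there are natural isomorphisms
\[ \Psi_{X'}f^!\cong f^*\Psi_X,\qquad\Psi_Xf_+\cong f_!\Psi_{X'},\qquad\Psi_X(M\wotimes N)\cong\Psi_XM\otimes\Psi_XN. \]
\end{theorem}

\begin{proof}
By Theorems \ref{theo: lazda} and \ref{theo: ff}, the functor
\[ \Psi_P:=\Phi^{-1}\circ\mathrm{sp}^!\colon\Dhol(\fP)\to\Dc(P) \]
is an equivalence. For $i\colon X\to P$ locally closed, it takes $\bR\underline{\Gamma}_X^\dagger$ to $i_!i^*$, by Lemma \ref{lemma: tubes}. The functor $i_!$ identifies $\Dc(X)$ with the category of those $M\in\Dc(P)$ such that $M\cong i_!i^*M$. So $\Psi_P$ restricts to an equivalence $\Psi_X$, which is compatible with tensor products by Lemma \ref{lemma: pullback}.

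Extend $f$ to a projection $u$, with $i'\colon X'\to P'\times P$ the given immersion. Lemma \ref{lemma: pullback} shows that $f^!=\bR\underline{\Gamma}^\dagger_{X'}u^!$ corresponds to $i'^*u^*i_!=f^*$. Proposition \ref{prop: pushforward} shows that $f_+=u_+$ corresponds to $i^*u_!i'_!=f_!$.

Finally, the categories $\Dhol(X)$ attached to two immersions are identified by applying $f^!$, with $f=\mathrm{id}$, to the two projections from the product immersion. The compatibility just proved therefore gives independence of the immersion.
\end{proof}

\begin{corollary}\label{cor: stable}
For every morphism $f\colon X'\to X$ of varieties, $f_!$ maps $\Dc(X')$ into $\Dc(X)$.
\end{corollary}

\begin{proof}
By Theorem \ref{theo: qin}(2), $\Dc(X')$ is generated by objects $i_!E$ for which the source $Z$ of $i$ is affine, and maps into an affine open subset $X_0\subset X$. Both $Z$ and $X_0$ are realisable, so Theorem \ref{theo: comparison} applies to $Z\to X_0$. Pushforward along the immersion $X_0\to X$ preserves $\Dc$ by definition.
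\end{proof}

\section{Verdier duality}\label{sec: duality}

\subsection{Kernels and prim objects}\label{subsec: kernels}

The $2$-category of kernels has varieties as its objects. Its category of morphisms from $Y$ to $X$ is $\bD(X\times Y)$, composition is $\mathrm{pr}_{13!}(\mathrm{pr}_{12}^*(-)\otimes\mathrm{pr}_{23}^*(-))$, and the identity of $X$ is $\Delta_!\one$; see \cite{Sch23} or \cite[\S4]{HM24}.

An object $M\in\bD(X)$ is \emph{prim} if, as a morphism from $\mathrm{Spec}(k)$ to $X$, it has a right adjoint. This adjoint is again an object $M^\star\in\bD(X)$, the \emph{prim dual} of $M$. For every variety $Y$ it gives an adjunction
\begin{equation}\tag{$\ast$}\label{eqn: adj}
\RHom(M\boxtimes G,N)\cong\RHom(G,\mathrm{pr}_{2!}(\mathrm{pr}_1^*M^\star\otimes N))
\end{equation}
for $G\in\bD(Y)$ and $N\in\bD(X\times Y)$, which holds at the level of solid complexes.

I need the following formal properties \cite[\S\S4.4--4.6]{HM24}. Prim objects form a stable subcategory, on which $(-)^\star$ is an exact anti-involution. If $\pi$ is cohomologically \'etale and $M$ is prim, then $\pi_!M$ is prim, with dual $\pi_!M^\star$. If $X$ is cohomologically proper over $k$, then $\one$ is prim and self-dual. By Theorem \ref{theo: qin}(1), these apply to proper $\pi$ and to \'etale $X$ respectively. In particular, since $k$ is perfect, $i_{y!}\one$ is prim and self-dual for each closed point $y$ of a variety.

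\subsection{Primness of overholonomic complexes}

By Corollary \ref{cor: stable}, kernels lying in $\Dc$ are closed under composition, and include the identities. An adjunction between two of them can thus be found without leaving $\Dc$, and will then apply to arbitrary objects. In the next proof I use (H1)--(H4) only to construct adjoint functors and to show that certain objects vanish. This avoids having to compare the base change isomorphisms of the two theories.

\begin{proposition}\label{prop: prim}
Let $X$ be realisable, and identify $\Dhol(X)$ with $\Dc(X)$ via $\Psi_X$. For each $M\in\Dc(X)$, the Verdier dual $\DD M$ is prim, with prim dual $M$, naturally in $M$.
\end{proposition}

\begin{proof}
For $Y$ realisable, let
\[ R_Y\colon\Dc(X\times Y)\to\Dc(Y),\qquad R_Y(N)=\mathrm{pr}_{2!}(\mathrm{pr}_1^*M\otimes N) \]
be composition with the kernel $M$. By Theorem \ref{theo: comparison} this is $\mathrm{pr}_{2+}(\mathrm{pr}_1^!M\wotimes-)$. By (H1) and (H2) it has a left adjoint $L_Y$ on homotopy categories, and so, being exact, also on stable $\infty$-categories. Set $M'=\DD M$. By (H3),
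\[ L_Y(G)\cong\DD(\mathrm{pr}_1^!M\wotimes\mathrm{pr}_2^!\DD G)\cong M'\boxtimes G. \]
Taking $Y=\mathrm{Spec}(k)$ and $G=K$, the unit of this adjunction is a map $\eta\colon K\to a_!(M\otimes M')$, where $a$ is the structure morphism of $X$. For general $Y$, tensoring with $\eta$ gives a map $G\to R_Y(M'\boxtimes G)$, and hence a natural transformation of exact functors
\[ \alpha_G\colon L_Y(G)\to M'\boxtimes G. \]
The source and target are abstractly isomorphic. I claim that this particular map is an isomorphism. Equivalently, the map
\[ \theta\colon\Hom(M'\boxtimes G,N)\to\Hom(G,R_Y(N)) \]
induced by $\eta$ is bijective for all $N\in\Dc(X\times Y)$.

This holds by construction when $Y=\mathrm{Spec}(k)$ and $G=K$. Suppose next that $G$ is prim, with $G^\star\in\Dc(Y)$. Set $N_0=\mathrm{pr}_{1!}(N\otimes\mathrm{pr}_2^*G^\star)\in\Dc(X)$. The adjunction \eqref{eqn: adj} for $G$ identifies $\theta$ with the map
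\[ \Hom(M',N_0)\to\Hom(K,a_!(M\otimes N_0)) \]
induced by $\eta$. Indeed, $M$, $M'$ and $\eta$ act by composition on one side, and $G$, $G^\star$ on the other, so this is the interchange law. The claim therefore holds for such $G$, and in particular for $G=i_{y!}\one$, where $y\in Y$ is a closed point.

Now let $G$ be arbitrary, and let $C(G)$ be the cone of $\alpha_G$. Fix a closed point $y$, and let $G'$ be the fibre of $G\to i_{y+}i_y^+G$. The target here is a finite sum of shifts of $i_{y!}\one$, so $C(G)\cong C(G')$. Moreover, $i_y^+G'=0$, and so (H3) gives
\[ (\mathrm{id}\times i_y)^+(M'\boxtimes G')\cong\DD(M\boxtimes i_y^!\DD G')=0. \]
Thus $(\mathrm{id}\times i_y)^+$ kills both the source and the target of $\alpha_{G'}$, and hence kills $C(G)$. As $y$ was arbitrary, (H4) shows that $C(G)=0$. This proves the claim.

View $M'$ as a morphism $\ell$ from $\mathrm{Spec}(k)$ to $X$, and $M$ as a morphism $r$ in the other direction, so that $\eta\colon\mathrm{id}\to r\ell$. Apply the claim with $Y=X$, $G=r$ and $N=\Delta_!\one$. This produces $\varepsilon\colon\ell r\to\mathrm{id}$ with $\theta(\varepsilon)=\mathrm{id}_r$, which is one triangle identity. For the other, the interchange law gives
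\[ \theta(\varepsilon\ell\circ\ell\eta)=r\varepsilon\ell\circ\eta r\ell\circ\eta=\eta=\theta(\mathrm{id}_\ell), \]
and $\theta$ is injective. Hence $r$ is right adjoint to $\ell$. Naturality follows from Yoneda's lemma, since $\DD M$ and $M^\star$ both corepresent $N\mapsto\Hom(K,a_!(M\otimes N))$ on $\Dc(X)$, naturally in $M$.
\end{proof}

\begin{theorem}\label{theo: prim}
Let $a\colon X\to\mathrm{Spec}(k)$ be a variety. Every $M\in\Dc(X)$ is prim, and $M^\star\in\Dc(X)$. In particular,
\[ \RHom(M,N)\cong a_!(M^\star\otimes N) \]
for all $N\in\bD(X)$. If $X$ is realisable, then $\Psi_X\circ\DD\cong(-)^\star\circ\Psi_X$.
\end{theorem}

\begin{proof}
The realisable case is Proposition \ref{prop: prim}. In general, let $Z\subset X$ be integral and locally closed. Chow's lemma provides a proper birational morphism $Z'\to\overline{Z}$ with $Z'$ quasi-projective. After replacing $Z$ by a dense open subset, its inclusion into $X$ factors as an open immersion $j\colon Z\to Z'$ followed by a proper morphism $\pi\colon Z'\to X$.

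By Noetherian induction, $\Dc(X)$ is therefore generated by objects of the form $\pi_!j_!E$. Since $Z'$ is realisable, $j_!E$ is prim, with dual in $\Dc(Z')$. Hence $\pi_!j_!E$ is prim, and its dual $\pi_!(j_!E)^\star$ lies in $\Dc(X)$ by Corollary \ref{cor: stable}. The displayed formula is \eqref{eqn: adj} with $Y=\mathrm{Spec}(k)$.
\end{proof}

\begin{remark}
All six operations on overholonomic complexes are now expressed in terms of the stack, and make sense on the $\infty$-categories $\Dc(X)$ for arbitrary varieties. For instance, if $f\colon X'\to X$ is any morphism and $M\in\Dc(X)$, the projection formula gives
\[ \RHom(M,f_!N)\cong(af)_!(f^*M^\star\otimes N)\cong\RHom((f^*M^\star)^\star,N). \]
So the adjunction (H1) remains true when $N$ is any object of $\bD(X')$.
\end{remark}

\subsection{The K\"unneth formula}

\begin{corollary}\label{cor: kunneth}
Let $X$ and $Y$ be varieties, $M,M'\in\Dc(X)$, and $N,N'\in\bD(Y)$. Then
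\[ \RHom(M\boxtimes N,M'\boxtimes N')\cong\RHom(M,M')\otimes_K\RHom(N,N'). \]
In particular, suppose that $X$ and $Y$ are realisable, that $E$ is an overconvergent isocrystal of Frobenius type on $X$, and that $E'$ is any overconvergent isocrystal on $Y$. Then
\[ \bR\Gamma_{\mathrm{rig}}(X\times Y,E\boxtimes E')\cong\bR\Gamma_{\mathrm{rig}}(X,E)\otimes_K\bR\Gamma_{\mathrm{rig}}(Y,E'). \]
\end{corollary}

\begin{proof}
Set $H=a_!(M^\star\otimes M')$. By Theorem \ref{theo: prim} this is $\RHom(M,M')$, and by Corollary \ref{cor: stable} it is a perfect complex of $K$-vector spaces. By \eqref{eqn: adj}, base change and the projection formula, the left hand side of the first isomorphism is $\RHom(N,H\otimes_KN')$. Since $H$ is perfect, this is $H\otimes_K\RHom(N,N')$.

For the second, take $M$ and $N$ to be the unit objects, and pass to underlying complexes. If $i\colon Y\to P$ is an immersion, Theorem \ref{theo: ff} gives
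\[ \RHom(\one,E')\cong\RHom_{\sD}(i_!\cO_{\tube{Y}},i_!E')\cong\bR\Gamma_{\mathrm{dR}}(\tube{Y},E')=\bR\Gamma_{\mathrm{rig}}(Y,E'), \]
and the same holds on $X$ and on $X\times Y$.
\end{proof}

\end{document}
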